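\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[text={17cm,24.5cm},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Symmetry resolved entanglement of free fermions\\ in every charge sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetry resolved R\'enyi and von Neumann entropies of $\ell$ consecutive sites of the tight binding
(XX) chain for all values $q$ of the subsystem charge. We prove a single asymptotic formula whose error is a negative
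power of $\ell$, uniformly in $q$. It shows that the entropy agrees up to $o(1)$ with that at the mean charge $\bar q$
if and only if $q-\bar q=o(\ln\ell)$, and it gives the crossover function on the scale $\ln\ell$.
For $|q-\bar q|=\ell^a$ the coefficient of $\ln\ell$ is reduced by the factor $1-a$.
For extensive deviations the entropies obey an area law, and the entanglement spectrum tends to that of a chiral boson
whose level spacing is a ratio of elliptic integrals. The results also hold for the Fermi gas on a ring.
\end{abstract}

\tableofcontents

\section{Introduction}

When a many body state has a conserved charge, the entanglement of a subsystem can be examined separately for each value
$q$ of the charge that it contains \cite{LR,GS,XAS}. This finer structure is within reach of cold atom experiments
\cite{Lukin}. For critical chains with a $U(1)$ symmetry, conformal field theory predicts \emph{equipartition}
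\cite{XAS}: the entropy of a sector has the same logarithmic growth with the subsystem length $\ell$ as the total
entropy \cite{CC,JK}, whatever the value of $q$.

Bonsignori, Ruggiero and Calabrese \cite{BRC} made this quantitative for the tight binding chain. From Fisher-Hartwig
asymptotics they obtained the additive constant and the first term that depends on the sector, which is proportional to
$(q-\bar q)^2/\ln^2\ell$, with $\bar q$ the mean charge (see also \cite{FG}). Estienne, Ikhlef and Morin-Duchesne
\cite{EIM} derived the whole series of logarithmic corrections for $q-\bar q=O(\sqrt{\ln\ell})$. Jones \cite{Jones}
proved the expansion with error $O(\ln^{-3}\ell)$ for bounded $q-\bar q$, in a larger class of chains. For the continuum
gas on the line, Ref.~\cite{DGPT} has recently given two separate expansions, one near the mean charge and one at fixed $q$.

These results cover a vanishing fraction of the $\ell+1$ sectors. The others describe the state left by a rare outcome
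of a charge measurement. The probabilities and density profiles of such outcomes have been studied \cite{MMSV,BZGLD},
and so has their entropy in states with a volume law \cite{PVCC}. As far as we know, their entanglement in the critical
ground state has not been determined, nor has the range of charges over which equipartition holds.

Here we solve both problems. Our main result, Eq.~\eqref{main}, gives the entropies in all sectors at once, with a
uniform power law error. It assumes no Fisher-Hartwig conjecture. The idea is to regard the sector $q$ as a gas of
particles and holes around the $q$-th single-particle entanglement level, and to control the levels uniformly across the
whole spectrum. Three regimes beyond the Gaussian one emerge, described by Eqs.~\eqref{cross}, \eqref{meso} and
\eqref{area}.

Section~\ref{sec:def} fixes the notation and recalls the known expansion. Section~\ref{sec:spec} supplies the estimate
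of the single-particle levels. Section~\ref{sec:ent} derives the entropies and discusses the breakdown of equipartition.
Section~\ref{sec:gas} deals with the Fermi gas, and Section~\ref{sec:end} concludes. Three technical steps are carried
out in the appendix.

\section{Symmetry resolution and equipartition}
\label{sec:def}

Let $\rho_A$ be the reduced density matrix of a subsystem $A$, and $\Pi_q$ the projector on the states with $q$ particles
in $A$. The resolved moments, states and entropies are
\beq
\label{defS}
\cZ_n(q)=\tr(\Pi_q\rho_A^n),\qquad \rho_A(q)=\frac{\Pi_q\rho_A}{\cZ_1(q)},\qquad
S_n(q)=\frac{\ln\cZ_n(q)-n\ln\cZ_1(q)}{1-n}.
\eeq
At $n=1$, every expression with denominator $1-n$ stands for its limit. Thus $S_1(q)$ is the von Neumann entropy of
$\rho_A(q)$.

We take the ground state of the infinite chain
\beq
H=-\sum_i\big(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i-2\cos k_F\,c_i^\dagger c_i\big),\qquad 0<k_F<\pi,
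\eeq
and let $A$ consist of $\ell$ consecutive sites. Write the eigenvalues of the $\ell\times\ell$ correlation matrix
$(C_A)_{ij}=\sin k_F(i-j)/\pi(i-j)$ as $\zeta_k=1/(1+e^{\eps_k})$. Since $\rho_A$ is Gaussian \cite{Peschel},
\beq
\label{Zsum}
\cZ_n(q)=\sum_{\mathcal S\subset\{1,\dots,\ell\},\ |\mathcal S|=q}\ \prod_{k\in \mathcal S}\zeta_k^n
\prod_{k\notin \mathcal S}(1-\zeta_k)^n .
\eeq
The sectors $q=0,\ell$ are one dimensional, so we assume $1\le q\le\ell-1$.

Throughout, $k_F$ is fixed, $\ell$ is large, and $n$ ranges over an arbitrary fixed interval
$[n_-,n_+]\subset(0,\infty)$ with $n_-<1<n_+$. The positive constants $C$ and $\delta$ may change from line to line.
They, and the constants in the $O$ symbols, depend only on $k_F$ and $n_\pm$.

\subsection{Known results near the mean charge}

With $\bar q=k_F\ell/\pi$ and $L_F=2\ell\sin k_F$, the expansion of Ref.~\cite{BRC} has the form
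\beq
\label{known}
S_n(q)=S_n-\frac12\ln\Big(\frac2\pi\ln (B_nL_F)\Big)+\frac{\ln n}{2(1-n)}
-A_n\frac{(q-\bar q)^2}{\ln^2(B_n'L_F)}+\cdots,
\eeq
where $S_n$ is the total entropy and $A_n,B_n,B_n'$ are explicit. The numerical constants quoted there give
$A_1=(0.0799027-0.0545724)\pi^4=0.0253303\,\pi^4$. We use \eqref{known} only as a check.

An equally spaced single-particle spectrum gives exact equipartition, as happens in the gapped XXZ chain \cite{MDC}.
The same structure underlies the all-order equipartition found in boundary conformal field theory \cite{DMNSZ}.
We shall apply this observation locally, with a spacing that varies along the spectrum.

\section{Free fermions on a lattice: single-particle entanglement levels}
\label{sec:spec}

Slepian \cite{Slepian} found a tridiagonal matrix commuting with $C_A$, and used it to obtain formal asymptotics of the
$\zeta_k$ in several separate ranges of $k$. Related formulas appear in \cite{SI} for the levels near zero and in
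\cite{EP} for those of order $\ell$. The counting function below joins these known forms. We need it with an error bound
valid for all $k$, so we include a proof.

\subsection{The counting function}

For $0\le\phi\le\pi$ define
\beq
\label{xw}
R(\theta)=\frac{\cos\theta-\cos\phi}{\cos\theta-\cos k_F},\qquad
x(\phi)=\frac1\pi\int_0^{\min(\phi,k_F)}\!\sqrt{R}\,d\theta,\qquad
\omega(\phi)=\int_{k_F}^{\phi}\sqrt{|R|}\,d\theta .
\eeq
Both $x$ and $\omega$ increase with $\phi$, with $x(0)=0$, $x(k_F)=k_F/\pi$ and $x(\pi)=1$. Let $\nu$ be the function
such that $x=\nu(\omega)$. Appendix~\ref{app:ell} shows that
\beq
\label{D}
D(x)\equiv\frac{d\omega}{dx}=\pi\frac{K(\kappa')}{K(\kappa)},\qquad
\kappa=\min(r,1/r),\qquad r=\frac{\tan(\phi/2)}{\tan(k_F/2)},
\eeq
where $K$ is the complete elliptic integral of the first kind and $\kappa'=\sqrt{1-\kappa^2}$. It also shows that
$D+\ln[x(1-x)]$ is analytic at $x=0$ and $x=1$, and that
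\beq
\label{g}
\nu'(\omega)=\frac1{\pi^2}\ln\frac{4\pi\sin k_F}{|\omega|}+g(\omega),
\eeq
with $g$ holomorphic near the origin and $g(0)=0$.

The counting function is
\beq
\label{N}
\cN(\eps)=\ell\,\nu\Big(\frac\eps\ell\Big)-\frac2\pi\chi\Big(\frac{\eps}{2\pi}\Big),\qquad
\chi(w)=\arg\Gamma\big(\tfrac12+iw\big)-w\ln|w|+w,
\eeq
where the argument is continuous and vanishes at $w=0$. The logarithmic singularities of the two terms cancel:
$\cN(0)=\bar q$ and
\beq
\label{Np}
\cN'(\eps)=\frac{\ln L_F-\Psi(\eps)}{\pi^2}+g\Big(\frac\eps\ell\Big),\qquad
\Psi(\eps)=\frac12\sum_\pm\psi\Big(\frac12\pm\frac{i\eps}{2\pi}\Big),
\eeq
with $\psi=\Gamma'/\Gamma$. Stirling's series, which may be differentiated, gives $\chi(w)=1/(24w)+O(w^{-3})$ for large
$|w|$, and
\beq
\label{Psi}
\Psi(\eps)=\ln\frac{|\eps|}{2\pi}+o(1)\quad(\eps\to\pm\infty),\qquad
|\Psi'(\eps)|\le\frac{C}{1+|\eps|}\quad(|\im\eps|\le1).
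\eeq
Hence $\cN'>0$, by \eqref{N} for large $|\eps|$ and by \eqref{Np} for bounded $\eps$. So $\cN$ increases from
$O(1/\ell)$ to $\ell+O(1/\ell)$, and we call $E$ its inverse.

Write $t_*=\min(t,\ell-t)$. For $t_*\ge1/4$ we have
\beq
\label{E}
E'(t)\ge\frac1{C\ln\ell},\qquad E'(t)=\ln\frac{\ell}{t_*}+O(1),\qquad
|E''(t)|\le\frac C{t_*}+\frac{C\ln\ell}{1+|t-\bar q|}.
\eeq
Indeed, if $t_*/\ell$ is small, the term $\chi$ is negligible and \eqref{E} follows from the behaviour of $D$ at
$x=0,1$. Otherwise $1/C\le\cN'\le C\ln\ell$ and $|E''|=|\cN''|E'^3\le C/(1+|E|)$, while $|E(t)|\ge|t-\bar q|/(C\ln\ell)$.

\subsection{The levels via the commuting operator}

Identify a vector $(v_m)$, $m=-\frac{\ell-1}2,\dots,\frac{\ell-1}2$, with $U(\theta)=\sum_mv_me^{im\theta}$.
The quadratic form of $C_A$ is then $\frac1{2\pi}\int_{-k_F}^{k_F}|U|^2d\theta$, so $0<\zeta_k<1$. Slepian's operator is
\beq
\cL U=(pU')'+\tfrac14(\ell^2\cos\theta-p)U,\qquad p(\theta)=\cos\theta-\cos k_F .
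\eeq
The coefficient of $e^{i(m\pm1)\theta}$ in $\cL e^{im\theta}$ is $[\ell^2-(2m\pm1)^2]/8$. Thus $\cL$ acts on our vectors
as an irreducible tridiagonal matrix. It is symmetric on a full period, and also on $[-k_F,k_F]$ because $p(\pm k_F)=0$.
It therefore has simple spectrum and commutes with $C_A$. Its eigenfunctions can be taken real, and they are even or odd.

Write the eigenvalues of $\cL$ as $\ell^2b/4$. On each of the intervals $(-k_F,k_F)$ and $(k_F,2\pi-k_F)$,
\[
\int p\,(4U'^2+U^2)\,d\theta=\ell^2\int(\cos\theta-b)U^2d\theta .
\]
As $p$ is positive on the first and negative on the second, $|b|<1$. We put $b_k=\cos\phi_k$ with
$\phi_1<\dots<\phi_\ell$, and label $U_k$ and $\eps_k$ accordingly. For any solution $U$ of $\cL U=\frac14\ell^2\cos\phi\,U$,
the function $W=\sqrt{|p|}\,U$ obeys
\beq
\label{normal}
W''+VW=0,\qquad V(\theta)=\frac{\ell^2}4R(\theta)+\frac{\sin^2k_F}{4p(\theta)^2}.
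\eeq
In Appendix~\ref{app:quant} we derive from this equation the quantisation rule
\beq
\label{quant}
\cN\big(\ell\omega(\phi_k)\big)=k-\tfrac12+O\Big(\frac{\ln\ell}\ell\Big),\qquad 1\le k\le\ell.
\eeq

To relate $\eps_k$ to $\phi_k$, drop the index $k$ and define for $\im\theta>0$
\beq
\cF(\theta)=\int_{-k_F}^{k_F}\frac{d\theta'}{2\pi}\,\cK(\theta-\theta')U(\theta'),\qquad
\cK(t)=\frac{e^{i\ell t/2}}{2i\sin(t/2)}.
\eeq
With $t=\theta-\theta'$, direct differentiation gives
\[
(\cL_\theta-\cL_{\theta'})\cK=-2\sin\frac{\theta+\theta'}2\,\Big(\partial_t^2+\frac{\ell^2}4\Big)
\Big[\sin\frac t2\,\cK(t)\Big]=0 .
\]
So $\cF$ solves the same differential equation as $U$. For real $t\notin2\pi\mathbb Z$ we have $2\re\cK=\sum_me^{imt}$.
The eigenvalue equation of $C_A$ and the Plemelj formula then give the boundary values
\[
2\re\cF=(\zeta-1)U\quad\text{on }(-k_F,k_F),\qquad 2\re\cF=\zeta U\quad\text{on }(k_F,2\pi-k_F).
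\]
Where $\re\cF=\gamma U$, the flux $J=p\im(\bar\cF\cF')$ equals $\gamma\im[p(U\cF'-U'\cF)]$. The Wronskian in brackets is
constant in the upper half plane, and so
\beq
\label{flux}
\zeta J(0)=(\zeta-1)J(\pi).
\eeq

Now $\cF$ is $e^{i(\ell+1)\theta/2}$ times a power series in $e^{i\theta}$. Its first coefficient $f_0$ is not zero,
since $\cF\not\equiv0$ and the lowest exponent $m$ must satisfy $(2m-1)^2=\ell^2$. For $\theta_0=0,\pi$ it follows that
$\sqrt{2|p|}\,\cF$ equals $|f_0|W_{\theta_0}(y)$ on the line $\theta_0+iy$, up to a constant phase, where
\[
W_{\theta_0}''=V(\theta_0+iy)W_{\theta_0},\qquad W_{\theta_0}\sim e^{-\ell y/2}\quad(y\to\infty).
\]
Since $V>0$ on both lines, $W_{\theta_0}>0$ and $W'_{\theta_0}<0$. We obtain $2J(0)=-|f_0|^2W_0(0)W_0'(0)$ and
$2J(\pi)=|f_0|^2W_\pi(0)W_\pi'(0)$. Then \eqref{flux} gives the first equality in
\beq
\label{epsW}
\eps=\ln\frac{W_0(0)W_0'(0)}{W_\pi(0)W_\pi'(0)}=\ell\omega(\phi)+O\Big(\frac1{\ell\sin^2\phi}\Big),
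\eeq
and the second is proved in Appendix~\ref{app:ric}.

For $\phi_k$ near $0$ or $\pi$, Eq.~\eqref{quant} says that $\ell x(\phi_k)=k-\frac12+o(1)$. Since
$\min(x,1-x)\le C\sin^2\phi$, we get $\ell\sin^2\phi_k\ge(k-\frac12)_*/C$, which is trivial for the other $k$.
Combining \eqref{E}, \eqref{quant} and \eqref{epsW} yields
\beq
\label{levels}
\eps_k=E\big(k-\tfrac12\big)+O\Big(\frac{\ln^2\ell}{\ell}+\frac1{(k-\frac12)_*}\Big),\qquad 1\le k\le\ell .
\eeq

\section{Free fermions on a lattice: entropies in every sector}
\label{sec:ent}

To the sector $q$ we attach a Fermi level $\mu$ and a level spacing $\Delta$, defined by
\beq
\label{mu}
\cN(\mu)=q,\qquad \Delta=\frac1{\cN'(\mu)} .
\eeq
The entropies will depend on $q$, $\ell$ and $k_F$ only through these two numbers, up to the error term.

\subsection{Resolved moments via particle-hole excitations}

Label the levels by the half-integers $j=k-q-\frac12$ and put $y_j=\sgn(j)(\eps_k-\mu)$. Each subset in \eqref{Zsum}
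arises from $\{1,\dots,q\}$ by creating equally many particles ($j>0$) and holes ($j<0$). Up to a term proportional to
$n$, $\ln\cZ_n(q)$ is therefore the logarithm of
\beq
\label{Xi}
\Xi_n[y]=\sum_{\mathcal S}e^{-n\sum_{j\in\mathcal S}y_j}
=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\prod_j\big(1+e^{i\alpha\sgn j-ny_j}\big),
\eeq
where $\mathcal S$ has equally many positive and negative elements. Terms proportional to $n$ cancel in \eqref{defS}.

For the infinite ladder $y_j=\Delta|j|$, Jacobi's triple product gives $\Xi_n=P(n\Delta)$, where
\beq
\label{P}
P(\beta)=\prod_{m\ge1}\frac1{1-e^{-\beta m}},\qquad
\ln P(\beta)=\frac{\pi^2}{6\beta}+\frac12\ln\frac\beta{2\pi}-\frac\beta{24}+\ln P\Big(\frac{4\pi^2}\beta\Big).
\eeq
The second formula is the modular transformation of the Dedekind eta function.

The departure from equal spacing will enter through
\beq
\label{Omega}
\Omega_n(\mu,\alpha)=\frac1{\pi^2}\int_{-\infty}^\infty dz\,[\Psi(\mu)-\Psi(\mu+z)]f(z),\qquad
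f(z)=\ln\big(1+e^{i\alpha\sgn z-n|z|}\big),
\eeq
and its Gaussian average
\beq
\label{I}
I_n=\frac{\int_{-\pi/2}^{\pi/2}d\alpha\,e^{-\alpha^2/(2n\Delta)+\Omega_n(\mu,\alpha)}}
{\int_{-\pi/2}^{\pi/2}d\alpha\,e^{-\alpha^2/(2n\Delta)}},
\eeq
which is real. By \eqref{Psi}, $|\Psi(\mu)-\Psi(\mu+z)|\le C|z|(1+|z|)/(1+|\mu|)$. Hence, for $|\alpha|\le\pi/2$,
$\Omega_n$ and each of its derivatives in $n$ and $\alpha$ are $O(1/(1+|\mu|))$. The even part of
$e^{\Omega_n(\mu,\alpha)-\Omega_n(\mu,0)}-1$ is then $O(\alpha^2/(1+|\mu|))$, so that
\beq
\label{Iest}
\ln I_n=\Omega_n(\mu,0)+O\Big(\frac{\min(\Delta,1)}{1+|\mu|}\Big)=\Omega_n(\mu,0)+O\Big(\frac1{\ln\ell}\Big).
\eeq
The last step uses $\Delta=O(1/\ln\ell)$ for $|\mu|\le\sqrt\ell$, which follows from \eqref{Np}.
Eq.~\eqref{Iest} may be differentiated twice in $n$, because differentiating the weight only inserts powers of
$\alpha^2/\Delta$, whose moments are bounded.

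We now show that, uniformly in $q$,
\beq
\label{moments}
\ln\cZ_n(q)=nc_q+\ln P(n\Delta)+\ln I_n+O(\ell^{-\delta}),
\eeq
where $c_q$ depends on $q$ and $\ell$ but not on $n$. There are three cases.

\subsubsection{Almost empty or full sectors}

Let $q_*\le\sqrt\ell$. By \eqref{E}, $E'(t)\ge\frac13\ln\ell$ for $t_*\le2\sqrt\ell$. Then \eqref{levels} gives
$y_j\ge\frac13\min(|j|,\sqrt\ell)\ln\ell-C$, and
$0\le\ln\Xi_n\le\sum_je^{-ny_j}=O(\ell^{-n/6})$. Also $\ln P(n\Delta)=O(\ell^{-n/3})$, and $\ln I_n=O(1/\ell)$ because
$|\mu|\ge\ell/C$. This proves \eqref{moments} in this case.

\subsubsection{Intermediate sectors}

Let $q_*>\sqrt\ell$, and put $M=\lceil\ln^3\ell\rceil$ and $z_j=E(q+j)-\mu$. By \eqref{E} and \eqref{levels},
$y_j\ge|j|/(C\ln\ell)-C$ for all $j$. The terms of $\Xi_n$ that contain a level with $|j|>M$ therefore add up to at most
\[
\prod_j(1+e^{-ny_j})\sum_{|j|>M}e^{-ny_j}\le\ell^{C}e^{-\ln^2\ell/C}.
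\]
The other terms add up to at least $1$, so we may discard these levels. For the remaining ones
$y_j=|z_j|+O(\ell^{-1/2})$ by \eqref{levels}, and $|\partial\ln\Xi_n/\partial y_j|\le n$. Thus
\beq
\label{trunc}
\ln\Xi_n[y]=\ln\Xi_n\big[(|z_j|)_{|j|<M}\big]+O(\ell^{-\delta}).
\eeq

Suppose in addition that $|q-\bar q|\ge\sqrt\ell$. The bound on $E''$ gives $z_j=\Delta j+O(M^2\ell^{-1/2}\ln\ell)$.
The same two steps, applied to the ladder, then give
\beq
\label{ladder}
\ln\Xi_n[y]=\ln P(n\Delta)+O(\ell^{-\delta}).
\eeq
Since $|\mu|\ge\sqrt\ell/(C\ln\ell)$, we also have $\ln I_n=O(\ell^{-\delta})$, and \eqref{moments} follows.

\subsubsection{Central sectors}

Let $|q-\bar q|<\sqrt\ell$. Eq.~\eqref{trunc} still holds, $|\mu|\le C\sqrt\ell$, and $1/\Delta$ is of order $\ln\ell$.
We evaluate $\sum_{|j|<M}f(z_j)$ for $|\alpha|\le\pi/2$ by the Abel-Plana method.

Put $\tau=\pi/(4n_+)$ and consider the rectangle $z_{-M}\le\re z\le z_M$, $|\im z|\le\tau$. There $|z|\le CM$, the
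function $T(z)=\cN(\mu+z)-q$ is holomorphic, and
\beq
\label{Tp}
T'(z)=\frac1\Delta+\frac{\Psi(\mu)-\Psi(\mu+z)}{\pi^2}+O\Big(\frac{|z|}\ell\Big)=\frac{1+o(1)}\Delta,
\eeq
because the middle term is $O(\ln\ln\ell)$ by \eqref{Psi}. In particular $T$ is injective, and it takes half-integer
values only at the points $z_j$. The restrictions of $f$ to $z>0$ and $z<0$ extend to bounded holomorphic functions
$f_+$ and $f_-$ on the two halves of the rectangle. On their common side $f_+-f_-=i\alpha-nz$.

The residue theorem in the right half gives
\[
\sum_{0<j<M}f(z_j)=\int_0^{z_M}fT'dz-\sum_\pm\int_{\mathcal C_\pm}\frac{f_+T'\,dz}{1+e^{\mp2\pi iT}},
\]
where $\mathcal C_\pm$ run from $0$ to $z_M$ along the upper and lower boundary. The left half is analogous.
On the vertical sides $T$ starts from an integer and moves almost vertically, so the denominators stay away from zero.
The outer vertical sides are negligible, since $f_\pm=O(e^{-\ln^2\ell/C})$ there. The horizontal sides contribute
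$O(\ell^{-\delta})$, since $|\im T|\ge\tau/(2\Delta)$ on them. The sides on the imaginary axis combine into
\[
-\sum_\pm\int_0^{\pm i\tau}\frac{(i\alpha-nz)\,T'(z)\,dz}{1+e^{\mp2\pi iT(z)}}.
\]
The two integrals multiplying $i\alpha$ equal $\mp\ln2/(2\pi i)+O(\ell^{-\delta})$, and they cancel. The two
multiplying $n$ are complex conjugates. They give $nc'$, with $c'$ real and independent of $n$ and $\alpha$.

Next we insert \eqref{Tp} in the integral along the real axis and use
$\int_{\mathbb R}f\,dz=\frac2n\sum_{m\ge1}(-1)^{m-1}m^{-2}\cos m\alpha$. The result is
\beq
\label{AP}
\sum_{|j|<M}f(z_j)=nc'+\frac1{n\Delta}\Big(\frac{\pi^2}6-\frac{\alpha^2}2\Big)+\Omega_n(\mu,\alpha)+O(\ell^{-\delta}).
\eeq
The modulus of the product in \eqref{Xi} decreases with $|\alpha|$. The range $|\alpha|>\pi/2$ is therefore suppressed
by the factor $e^{-\pi^2/(8n\Delta)}=O(\ell^{-\delta})$. In the remaining range the error in \eqref{AP} survives as a
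relative error, because $\Omega_n$ is bounded and $I_n\ge1/C$. Hence
\[
\ln\Xi_n=nc'+\frac{\pi^2}{6n\Delta}+\frac12\ln\frac{n\Delta}{2\pi}+\ln I_n+O(\ell^{-\delta}).
\]
Comparison with \eqref{P} completes the proof of \eqref{moments}.

\subsection{R\'enyi and von Neumann entropies}

To reach $n=1$ we must differentiate the remainder $\mathcal R(n)$ in \eqref{moments}. We apply \eqref{moments} on a
slightly larger interval of $n$. The function $\ln\cZ_n(q)$ is convex in $n$, and the explicit terms have second
derivative $O(1+1/\Delta)=O(\ln\ell)$. The derivative of a convex function lies between its backward and forward
difference quotients. With step $h$ this gives $|\mathcal R'|\le Ch\ln\ell+C\ell^{-\delta}/h$, which is a negative power
of $\ell$ for $h=\ell^{-\delta/2}$. Finally,
$|\mathcal R(n)-n\mathcal R(1)|/|1-n|\le|\mathcal R(1)|+\sup|\mathcal R'|$.

We have proved our main result. \emph{For every $k_F\in(0,\pi)$ and $0<n_-<1<n_+$ there is $\delta>0$ such that, as
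$\ell\to\infty$, uniformly in $1\le q\le\ell-1$ and $n\in[n_-,n_+]$,}
\beq
\label{main}
\boxed{\;S_n(q)=s_n(\Delta)+\frac{\ln I_n-n\ln I_1}{1-n}+O(\ell^{-\delta}),\qquad
s_n(\Delta)=\frac{\ln P(n\Delta)-n\ln P(\Delta)}{1-n},\;}
\eeq
\emph{with $\mu,\Delta$ given by \eqref{mu}, $P$ by \eqref{P} and $I_n$ by \eqref{I}.}

The first term is the R\'enyi entropy of a thermal chiral boson with mode energies $\Delta,2\Delta,\dots$.
The second is bounded, and it vanishes as $|\mu|\to\infty$. Since the error is a power of $\ell$, Eq.~\eqref{main}
contains all the logarithmic corrections. If these are not needed, \eqref{Iest} gives the simpler uniform formula
\beq
\label{simple}
S_n(q)=s_n(\Delta)+\Phi_n(\mu)+O\Big(\frac1{\ln\ell}\Big),\qquad
\Phi_n(\mu)=\frac1{\pi^2}\int_{-\infty}^\infty dz\,[\Psi(\mu)-\Psi(\mu+z)]h_n(z).
\eeq
Here $h_n(z)=[\ln(1+e^{-n|z|})-n\ln(1+e^{-|z|})]/(1-n)$ is the entropy of one fermionic mode. Its integral over the real
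line is $\pi^2(n+1)/(6n)$.

\subsection{The breakdown of equipartition}

We now make \eqref{simple} explicit. Let $q_0$ be an integer closest to $\bar q$. If $q-\bar q=o(\ell)$, then
$\mu=o(\ell)$ and $\Lambda\equiv\pi^2/\Delta=\ln L_F-\Psi(\mu)+o(1)$ diverges. By \eqref{P},
\beq
\label{sub}
S_n(q)=\frac{n+1}{6n}\Lambda-\frac12\ln\frac{2\Lambda}\pi+\frac{\ln n}{2(1-n)}+\Phi_n(\mu)+o(1).
\eeq

\subsubsection{Logarithmic deviations}

Let $(q-\bar q)/\ln\ell$ stay bounded. By \eqref{Np}, $\mu=\pi^2(q-\bar q)/\ln\ell+o(1)$. Subtracting \eqref{sub} at
$q_0$ gives
\beq
\label{cross}
S_n(q)=S_n(q_0)-F_n\Big(\frac{\pi^2(q-\bar q)}{\ln\ell}\Big)+o(1),
\eeq
where $F_n(\mu)=\pi^{-2}\int dz\,[\Psi(\mu+z)-\Psi(z)]h_n(z)$. Gauss's integral for $\psi$, and termwise integration of
the logarithmic series, give respectively
\[
\Psi(\eps)-\Psi(0)=\pi\int_0^\infty\frac{1-\cos\eps t}{\sinh\pi t}\,dt,\qquad
\int_{-\infty}^\infty e^{izt}\ln(1+e^{-n|z|})\,dz=\frac n{t^2}-\frac{\pi}{t\sinh(\pi t/n)}.
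\]
The crossover function is therefore
\beq
\label{F}
F_n(\mu)=\frac1{1-n}\int_0^\infty\frac{1-\cos\mu t}{t\sinh\pi t}
\Big[\frac n{\sinh\pi t}-\frac1{\sinh(\pi t/n)}\Big]dt .
\eeq
As $\sinh u/u$ increases, the bracket has the sign of $1-n$. At $n=1$ the bracket divided by $1-n$ becomes
$(\pi t\coth\pi t-1)/\sinh\pi t>0$. Hence $F_n(\mu)>0$ for all $\mu\ne0$.

The last term of \eqref{known} corresponds to the quadratic term of $F_n$. For example,
\[
F_1''(0)=\frac1{\pi^2}\int_0^\infty\frac{u(u\coth u-1)}{\sinh^2u}\,du
=\frac1{\pi^2}\Big[-\frac{u^2}{2\sinh^2u}\Big]_0^\infty=\frac1{2\pi^2}.
\]
This gives $A_1=\pi^2/4=0.0253303\ldots\times\pi^4$, in agreement with Ref.~\cite{BRC}.

\subsubsection{Mesoscopic deviations}

Let $|q-\bar q|/\ln\ell\to\infty$ with $q-\bar q=o(\ell)$. Then $|\mu|\to\infty$ by \eqref{E}, so $\Phi_n\to0$ and
$\Lambda=\ln(2\pi L_F/|\mu|)+o(1)$. Integrating \eqref{Np} gives $|q-\bar q|=|\mu|(\Lambda+O(1))/\pi^2$. Hence
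$e^\Lambda/\Lambda=X(1+o(1))$ with $X$ as below, and $\Lambda=\ln(X\ln X)+o(1)$. We obtain
\beq
\label{meso}
S_n(q)=\frac{n+1}{6n}\ln(X\ln X)-\frac12\ln\Big(\frac2\pi\ln X\Big)+\frac{\ln n}{2(1-n)}+o(1),\qquad
X=\frac{4\ell\sin k_F}{\pi|q-\bar q|}.
\eeq
Up to logarithms, the excess charge has replaced the lattice spacing as the short distance cutoff.

\subsubsection{Extensive deviations}

Let $q/\ell\to x\in(0,1)$ with $x\neq k_F/\pi$. Determine $\phi$ from $x(\phi)=x$, and $\kappa$ from \eqref{D}.
Then $\Delta\to D(x)$ and $\Phi_n\to0$, which gives the area law
\beq
\label{area}
\lim_{\ell\to\infty}S_n(q)=s_n\Big(\pi\frac{K(\kappa')}{K(\kappa)}\Big).
\eeq
If instead $q/\ell$ tends to $0$ or $1$, then $\Delta\to\infty$ and $S_n(q)\to0$. For $n=1$ and $n=2$,
Eq.~\eqref{area} reads
\beq
S_1(q)\to\sum_{m\ge1}\Big[\frac{mD}{e^{mD}-1}-\ln(1-e^{-mD})\Big],\qquad
\tr\rho_A(q)^2\to\prod_{m\ge1}\frac{1-e^{-mD}}{1+e^{-mD}}=\sqrt{\frac{2\kappa'K(\kappa)}\pi}.
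\eeq
The last equality is Jacobi's evaluation of the theta constant $\vartheta_4$.

The whole entanglement spectrum converges as well. We have $y_j\to D|j|$ for each $j$, and $\Xi_1\to P(D)$ by
\eqref{ladder}. So the normalised weight of each set $\mathcal S$ in \eqref{Xi} converges, and the limits add up to one.
By Scheff\'e's lemma, the eigenvalues of $\rho_A(q)$ converge in total variation to
\beq
\frac{e^{-mD}}{P(D)},\qquad m=0,1,2,\dots,
\eeq
with multiplicity equal to the number of partitions of $m$.

\subsubsection{The range of equipartition}

Every sequence of sectors has a subsequence in one of the regimes above. In the extensive regime $S_n(q_0)-S_n(q)$
diverges. It also diverges in the mesoscopic regime, by \eqref{sub}: if $\Lambda_0$ is the value of $\Lambda$ at $q_0$,
then $\Lambda_0-\Lambda\to\infty$ and $\ln(\Lambda_0/\Lambda)\le(\Lambda_0-\Lambda)/\Lambda$. Together with the
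positivity of $F_n$, this proves the sharp criterion
\beq
\label{iff}
S_n(q)-S_n(q_0)\to0\quad\Longleftrightarrow\quad q-\bar q=o(\ln\ell).
\eeq
The same subsequence argument gives, uniformly in $q$,
\beq
\label{lead}
S_n(q)=\frac{n+1}{6n}\ln\frac{\ell}{1+|q-\bar q|}+O(\ln\ln\ell).
\eeq
For $|q-\bar q|=\ell^a$ with $0<a<1$, the central charge is thus replaced by $1-a$. Equipartition at leading order,
$S_n(q)/S_n(q_0)\to1$, holds exactly when $|q-\bar q|\le\ell^{o(1)}$.

\section{All charge sectors of the Fermi gas}
\label{sec:gas}

Consider $N$ free fermions filling consecutive momenta on a ring of length $L$, and let $A$ be an arc of length $\ell$.
Eq.~\eqref{Zsum} holds with the eigenvalues of the $N\times N$ overlap matrix. Up to a diagonal unitary conjugation, its
entries are $\sin[\pi(i-j)\ell/L]/\pi(i-j)$ \cite{CMV}. As in Ref.~\cite{BRC}, the lattice results therefore carry over
under
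\beq
\ell\to N,\qquad k_F\to\pi\ell/L .
\eeq
At fixed $\ell/L\in(0,1)$, Eq.~\eqref{main} holds for all $1\le q\le N-1$ with error $O(N^{-\delta})$, and so do its
consequences.

The gas suggests an interpretation, which plays no role in the proofs. Conditioning on an atypical charge opens voids
next to the ends of $A$ \cite{MMSV,BZGLD}. In our notation they correspond to the angles between $k_F$ and $\phi$, where
$R<0$. Their width cuts off the logarithm, and the entropy is finite once they occupy a finite fraction of the ring.

\section{Conclusions}
\label{sec:end}

We have obtained the symmetry resolved entropies of the tight binding chain in every charge sector, Eq.~\eqref{main}.
The known correction to equipartition is the beginning of the crossover function \eqref{F}. Beyond that crossover the
entropy decreases according to \eqref{meso}, until it reaches the area law \eqref{area}. Eqs.~\eqref{iff} and
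\eqref{lead} locate the end of equipartition at constant and at leading order.

We have not optimised $\delta$ or computed the power law corrections. The error in \eqref{main} is absolute, so in
sectors whose entropy is itself below $\ell^{-\delta}$ the formula only gives an upper bound. Our estimates are for fixed
$k_F$ and do not include the limit $k_F\to0$, which leads to the model of Ref.~\cite{DGPT}.

The interpretation in terms of voids suggests that \eqref{lead} holds in any Luttinger liquid. It would be interesting to
test this in the XXZ chain, and to see whether the hydrodynamic description of Ref.~\cite{BZGLD} determines the analogue
of the spacing $D(x)$.

\appendix
\section{Details of the proofs}

\subsection{The functions $x$ and $\omega$}
\label{app:ell}

Let $\theta_1\le\theta_2$ be the angles $\phi,k_F$ in increasing order. Differentiating \eqref{xw} and using
$\tan(\theta/2)$ as integration variable gives
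\[
\frac{dx}{d(-\cos\phi)}=\frac{K(\kappa)}{2\pi\cos\frac{\theta_1}2\sin\frac{\theta_2}2},\qquad
\frac{d\omega}{d(-\cos\phi)}=\frac{K(\kappa')}{2\cos\frac{\theta_1}2\sin\frac{\theta_2}2},
\]
which proves \eqref{D}.

The function $\sqrt R-1$ is holomorphic in the half strip $0<\re\theta<\pi$, $\im\theta>0$, and decays exponentially.
On $(\theta_1,\theta_2)$ the boundary value of $\sqrt R$ is $i\sgn(\phi-k_F)\sqrt{|R|}$. The real and imaginary parts of
Cauchy's theorem give
\beq
\label{cauchy}
1-x=\frac1\pi\int_{\theta_2}^\pi\sqrt R\,d\theta,\qquad
\omega=\int_0^\infty\Big[\sqrt{R(iy)}-\sqrt{R(\pi+iy)}\Big]dy .
\eeq
So the particle-hole map $(\theta,\phi,k_F)\to(\pi-\theta,\pi-\phi,\pi-k_F)$ sends $(x,\omega)$ to $(1-x,-\omega)$.

Put $u=k_F-\theta$ and $d=\phi-k_F$. Then $R=G(u,d)^2(u+d)/u$, where $G$ is analytic and positive near
$0\le u\le k_F$, $0\le d\le\pi-k_F$, and $G(u,0)=1$. For small $d$ of either sign,
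\beq
\label{omd}
\omega=d\int_0^1G(-sd,d)\sqrt{(1-s)/s}\;ds=\frac{\pi d}2+O(d^2)
\eeq
is analytic in $d$.

The nome $\mathsf q(m)=\exp[-\pi K(\sqrt{1-m})/K(\sqrt m)]=m/16+O(m^2)$ is holomorphic near zero, and it satisfies
$\mathsf q(m/(m-1))=-\mathsf q(m)$. On both sides of $\phi=k_F$ we therefore have
$\nu'=1/D=-\pi^{-2}\ln|\mathsf q(1-r^2)|$. Since $1-r^2=-4\omega/(\pi\sin k_F)+O(\omega^2)$ is analytic in $\omega$,
Eq.~\eqref{g} follows.

Near $\phi=0$, both $x$ and $e^{-D}=\mathsf q(\kappa^2)$ are analytic functions of $1-\cos\phi$ with a simple zero.
Hence $x=O(\phi^2)$ and $D+\ln x$ is analytic at $x=0$. The particle-hole map gives the corresponding statements at $x=1$.

\subsection{The quantisation rule}
\label{app:quant}

The particle-hole map sends $k$ to $\ell+1-k$ and preserves \eqref{quant}. We may thus assume $d\ge0$.

\paragraph{Zeros.}
Sturm's comparison argument applies on $(-k_F,k_F)$ and on $(k_F,2\pi-k_F)$, because $p$ times a Wronskian vanishes at
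the ends. It shows that the number of zeros of $U_k$ strictly increases with $k$ on the first interval and strictly
decreases on the second. These numbers are therefore at least $k-1$ and $\ell-k$. There are at most $\ell-1$ zeros in a
period, so $U_k$ has exactly $k-1$ zeros in $(-k_F,k_F)$, and $U_k(k_F)\ne0$.

\paragraph{Change of variable.}
We use the Liouville transformation for a turning point merging with a pole, as done in \cite{Dunster} for the
continuous prolate functions. With $a=2\omega/\pi$, define $\xi(u)$ on $[0,k_F]$ by
\beq
\label{xi}
\int_0^\xi\sqrt{1+a/v}\;dv=\int_0^uG(v,d)\sqrt{1+d/v}\;dv .
\eeq
We claim that $\xi'\ge1/C$ and that the first three derivatives of $\xi$ are bounded, uniformly in $d$. If $d$ is bounded
away from zero, the squares of both sides are analytic with a simple zero at the origin, and the claim follows by
compactness. If $d=0$, then $\xi=u$.

For small $d>0$ put $\lambda=a/d=1+O(d)$ and $\xi=\lambda\eta$. Then \eqref{xi} becomes
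\[
\int_u^\eta\sqrt{1+d/v}\;dv=\int_0^u\Big(\frac G\lambda-1\Big)\sqrt{1+d/v}\;dv\equiv u^{1/2}(u+d)^{3/2}\mathcal H(u).
\]
By \eqref{omd}, the middle integral vanishes at $u=-d$. Hence $\mathcal H$ is holomorphic in a fixed complex
neighbourhood of $[0,k_F]$, including at $0$ and $-d$. It is $O(d)$ on the boundary, and so also inside.
The substitution $\eta=u+u(u+d)Y$ turns the equation into
\[
\int_0^Y\sqrt{\frac{1+us}{1+(u+d)s}}\;ds=\mathcal H(u),
\]
which has a holomorphic solution $Y=O(d)$ by the implicit function theorem. Thus $\xi=u+O(d)$ in the neighbourhood, and
Cauchy's estimates prove the claim.

In the equation for $\widetilde W=\sqrt{\xi'}\,W$ as a function of $\xi$, the first term of $V$ becomes
$\frac14\ell^2(1+a/\xi)$. The second becomes $\sin^2k_F/(4p^2\xi'^2)=1/(4\xi^2)+O(1/\xi)$, and the added Schwarzian
derivative is bounded. With $\rho=\ell\xi/2$ and $w=\ell\omega/(2\pi)$ we get
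\beq
\label{coul}
\frac{d^2\widetilde W}{d\rho^2}+\Big[1+\frac{2w+O(1/\ell)}\rho+\frac1{4\rho^2}\Big]\widetilde W=0,\qquad0<\rho\le\rho_0 .
\eeq
Here $\widetilde W/\sqrt\rho$ is analytic and non-zero at the origin. The endpoint $\rho_0$ corresponds to $\theta=0$,
and it lies between $\ell/C$ and $C\ell$.

\paragraph{Comparison with Coulomb waves.}
Replace the numerator $2w+O(1/\ell)$ in \eqref{coul} by a constant $2v$, with $-1\le v\le C\ell$. The regular solution
is $Y_v=\sqrt\rho\,e^{-i\rho}\,{}_1F_1(\frac12+iv;1;2i\rho)$. By the large argument expansion of ${}_1F_1$
\cite[\S13.7]{DLMF}, it is proportional to
\[
\sin\Big(\rho+v\ln2\rho+\frac\pi4-\arg\Gamma\big(\tfrac12+iv\big)\Big)+o(1),\qquad\rho\to\infty .
\]
For $\rho\ge\rho_0$ let $Q=\sqrt{1+2v/\rho}$, and define the Pr\"ufer phase by $\tan\varphi=QY_v/Y_v'$, with
$\lfloor\varphi/\pi\rfloor$ equal to the number of zeros in $(0,\rho]$. It obeys
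\[
\varphi'=Q+\frac{Q'}{2Q}\sin2\varphi+\frac{\sin^2\varphi}{4\rho^2Q}.
\]
The last term has integral $O(1/\ell)$ over $[\rho_0,\infty)$. So does the middle one: multiply it by
$1=\varphi'/Q+O(1/\rho)$ and integrate by parts, using $Q'=O(\ell/\rho^2)$ and $Q''=O(\ell/\rho^3)$. Therefore
$\varphi(\rho_0)=\Theta(v)+O(1/\ell)$, where
\[
\Theta(v)=\rho_0+v\ln2\rho_0+\frac\pi4-\arg\Gamma\big(\tfrac12+iv\big)
-\int_{\rho_0}^\infty\Big(Q-1-\frac v\rho\Big)d\rho .
\]
No multiple of $\pi$ is missing. This is true for $Y_0=\sqrt\rho J_0(\rho)$, whose $j$-th zero is $j\pi-\pi/4+o(1)$, and
it extends to all $v$ by continuity.

Differentiation shows that $\Theta'(v)=O(\ln\ell)$. By Sturm's comparison theorem, the phase of $\widetilde W$ at
$\rho_0$ lies between those of $Y_{w-C/\ell}$ and $Y_{w+C/\ell}$, when all three are defined with the same $Q(\rho_0)$.
The theorem applies because the Wronskians of these regular solutions vanish at the origin. The change of $Q(\rho_0)$
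shifts the phases only by $O(\ell^{-2})$. So the phase of $\widetilde W$ is $\Theta(w)+O(\ln\ell/\ell)$.

For $v=w\geq0$ we have $\int_0^\rho Q=\rho+w\ln2\rho+w-w\ln w+o(1)$ as $\rho\to\infty$, and
$\int_0^{\rho_0}Q=\pi\ell x/2$ by \eqref{xi}. Thus
\[
\Theta(w)=\frac{\pi\ell x}2+\frac\pi4-\chi(w)=\frac\pi2\Big[\cN(\ell\omega)+\frac12\Big].
\]
The zero count gives the same phase in another way. If $k$ is even, $U_k$ is odd and has $k/2$ zeros in $[0,k_F)$, so
the phase is $k\pi/2$. If $k$ is odd, $U_k$ is even and has $(k-1)/2$ zeros there. Then
$\widetilde W'/\widetilde W=O(1/\ell)$ at $\rho_0$, and the phase is $k\pi/2+O(1/\ell)$. This proves \eqref{quant}.

\subsection{The entanglement energies}
\label{app:ric}

Let $W$ be $W_0$ or $W_\pi$, and regard $V$ as a function of $y$ on the corresponding line. The function $m=-W'/W>0$
satisfies $m'=m^2-V$ and tends exponentially to $\ell/2$. Integrating $(\ln W)'=-m$ and $(\ln m)'=m-V/m$, and writing
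$m=\sqrt Ve^{\sigma}$, we find
\beq
\label{ric}
\ln\frac{-2W(0)W'(0)}{\ell}=\int_0^\infty\Big(m+\frac Vm-\ell\Big)dy=\int_0^\infty(2\sqrt V-\ell)\,dy+\mathcal E,
\eeq
where $\mathcal E=\int_0^\infty4\sqrt V\sinh^2(\sigma/2)\,dy$.

The Riccati equation reads $\sigma'+V'/(2V)=2\sqrt V\sinh\sigma$. Multiply it by $\tanh(\sigma/2)$ and integrate.
The right side gives $\mathcal E$, and the first term on the left gives $-2\ln\cosh(\sigma(0)/2)\le0$. Hence
$\mathcal E\le\int_0^\infty|V'/(2V)|\,|\sinh(\sigma/2)|\,dy$, and the Cauchy-Schwarz inequality yields
\[
0\le\mathcal E\le\frac1{16}\int_0^\infty V'^2V^{-5/2}dy .
\]
For $y\le1$ we have $V\ge\ell^2(\sin^2\phi+y^2)/C$ and $|V'|\le C\ell^2y$. For $y\ge1$ we have $V\ge\ell^2/C$ and
$|V'|\le C\ell^2e^{-y}$. Therefore $\mathcal E=O(1/(\ell\sin^2\phi))$. Moreover
$0\le2\sqrt V-\ell\sqrt R\le Ce^{-2y}/(\ell\sin\phi)$. Subtracting \eqref{ric} for the two lines and using
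\eqref{cauchy} gives the second equality in \eqref{epsW}.

\end{document}
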